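\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fa}{\mathcal A}
\newcommand{\fb}{\mathcal B}
\newcommand{\fc}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Hitting all maximum cliques with few stable sets when $\omega>\frac12(\Delta+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
King proved that if $\omega>\frac23(\Delta+1)$, then one stable set meets all maximum cliques. We extend this to the whole range $\omega>\frac12(\Delta+1)$: if $\omega\geq(\frac12+\eps)(\Delta+1)$, then a union of $\log_2\log_2(1/\eps)+O(1)$ stable sets meets all maximum cliques. This is tight up to the additive constant. We also show that two stable sets suffice when $\omega\geq\frac35(\Delta+1)$, and that King's theorem and its equality case hold when only the degree sums of adjacent vertices are bounded. The proofs use an extension of Kostochka's lemma on maximum cliques, and two results on transversals of sets of very different sizes.
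\end{abstract}

\section{Introduction and motivation}

Deleting a maximal stable set that meets every maximum clique lowers both the clique number $\omega$ and the maximum degree $\Delta$, at the price of one colour. This is a standard reduction in work on Reed's conjecture that $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$; see \cite{reed,kingreed}. Rabern \cite{rabern} showed that the reduction is available whenever $\omega\geq\frac34(\Delta+1)$, and King \cite{king} found the optimal constant:

\begin{theorem}[King]\label{thm:king}
If $\omega(G)>\frac23(\Delta(G)+1)$, then some stable set of $G$ meets every maximum clique.
\end{theorem}

Christofides, Edwards and King \cite{cek} settled the case of equality. The only connected exceptions are the \emph{thickened odd holes}, obtained from an odd cycle of length at least five by substituting a clique of size $\omega/2$ for each vertex.

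Below $\frac23$, then, one colour may not be enough to lower the clique number, and we ask how many are needed. Let $\sigma(G)$ be the least number of stable sets whose union meets every maximum clique of $G$. Our main result determines the worst case up to an additive constant. All logarithms are to base $2$.

\begin{theorem}\label{thm:main}
Let $0<\eps\leq\frac12$. Every graph $G$ with $\omega(G)\geq(\frac12+\eps)(\Delta(G)+1)$ satisfies
$$\sigma(G)\leq\log\log(1/\eps)+300,$$
and some such graph satisfies $\sigma(G)\geq\log\log(1/\eps)-3$.
\end{theorem}

Thus the condition $\omega\geq c(\Delta+1)$ bounds $\sigma$ precisely when $c>\frac12$. We have not optimized the additive constants. Unless $\eps$ is small, the following bound is better.

\begin{theorem}\label{thm:few}
If $t\geq2$ is an integer and $\omega(G)\geq\frac{t+1}{2t+1}(\Delta(G)+1)$, then $\sigma(G)\leq t$.
\end{theorem}

For a single stable set we can weaken the hypothesis of Theorem \ref{thm:king} to an Ore-type condition, as Kierstead and Kostochka \cite{kk} did for Brooks' theorem.

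\begin{theorem}\label{thm:ore}
Let $G$ be a connected graph in which $d(u)+d(v)\leq3\omega(G)-2$ for every edge $uv$. Then some stable set meets every maximum clique, unless $G$ is a thickened odd hole.
\end{theorem}

This contains the results of \cite{king} and \cite{cek}. It also allows vertices of degree $2\omega-2$, as in two cliques with one common vertex.

The proof of Theorem \ref{thm:king} has two steps. First, a lemma of Kostochka \cite{kostochka} splits the maximum cliques into families with nonempty intersections and pairwise disjoint unions. Then a lopsided form of Haxell's theorem \cite{haxell} selects a vertex from each intersection. The first step already fails for thickened odd holes. We show that it survives all the way down to $\frac12$ if the unions may have bounded overlap.

\begin{theorem}\label{thm:cover}
Let $G$ be a graph on $n$ vertices with $\omega>\frac12(\Delta+1)$. Then the set of maximum cliques is a union of nonempty families $\fa_1,\ldots,\fa_r$, with $r\leq20n/\omega$, such that the sets $\bigcap\fa_i$ are nonempty and pairwise disjoint, and no vertex lies in more than $110$ of the sets $\bigcup\fa_i$.
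\end{theorem}

In particular, $20n/\omega$ vertices suffice to meet all maximum cliques. Graphs of Alon \cite{alon}, recalled in Section \ref{sec:lower}, show that no bound $O(n/\omega)$ holds if $\frac12$ is replaced by a smaller constant.

For the second step, let $H$ be a graph whose vertices are partitioned into nonempty stable sets, called \emph{parts}. Write $b(v)$ for the size of the part containing $v$. A \emph{transversal} consists of one vertex from each part. The first of our two results is a weighted form of a theorem of Haxell, Szab\'o and Tardos \cite{hst} on transversals with small components.

\begin{theorem}\label{thm:weighted}
Suppose that $d_H(v)\leq b(v)\leq m$ for every vertex $v$, and give $v$ the weight $w(v)=b(v)-d_H(v)$. Then there is a transversal $T$ such that every component of $H[T]$ with at least two vertices has total weight less than $m$.
\end{theorem}

\begin{theorem}\label{thm:loglog}
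Let $\rho\geq2$. Suppose that $d_H(v)\leq b(v)\leq\rho\, b(u)$ for all vertices $u,v$. Then there is a transversal $T$ in which each $v\in T$ has at most $8+\log\log\rho$ neighbours $u\in T$ with $b(u)\geq b(v)$.
\end{theorem}

Section \ref{sec:cliques} proves the results on maximum cliques, assuming these two theorems. We prove them in Section \ref{sec:trans}, and give the lower bound of Theorem \ref{thm:main} in Section \ref{sec:lower}.

\section{Hitting the maximum cliques}\label{sec:cliques}

Let $\fc$ be the set of maximum cliques of $G$. For a nonempty family $\fa\subseteq\fc$, let $D(\fa)$ be its union and $F(\fa)$ its intersection, and define its \emph{excess} by
$$e(\fa)=|D(\fa)|+|F(\fa)|-2\omega.$$
We need Hajnal's lemma \cite{hajnal} in the monotone form given by its usual proof.

\begin{lemma}[Hajnal]\label{lem:hajnal}
If $\emptyset\neq\fa\subseteq\fb\subseteq\fc$, then $0\leq e(\fa)\leq e(\fb)$.
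\end{lemma}

\begin{proof}
A single clique has excess zero. Adding $L\in\fc$ to $\fa$ changes the excess by $|L\setminus D(\fa)|-|F(\fa)\setminus L|$. This is nonnegative because $(L\cap D(\fa))\cup F(\fa)$ is a clique.
\end{proof}

Write $N[v]$ for the closed neighbourhood of $v$ in $G$. Put $s(v)=2\omega-|N[v]|$ and $s=2\omega-(\Delta+1)$, so that $s(v)\geq s$. If $v\in F(\fa)$, then $D(\fa)\subseteq N[v]$, and hence
\begin{equation}\label{eq:basic}
|F(\fa)|=s(v)+e(\fa)+|N[v]\setminus D(\fa)|.
\end{equation}

Let $\fa_v$ be the family of members of $\fa$ containing $v$. If $\fa_v$ is maximal under inclusion among these families, we call $F(\fa_v)$ an \emph{atom} of $\fa$. Every vertex $u$ of this atom has $\fa_u=\fa_v$. So distinct atoms are disjoint, and a member of $\fa$ either contains a given atom or avoids it. Every member of $\fa$ contains at least one atom.

\subsection{One stable set, or a few}

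\begin{proof}[Proof of Theorem \ref{thm:ore}]
We may assume $\omega\geq2$. The hypothesis says that $s(u)+s(v)\geq\omega$ for every edge $uv$. All vertices $v$ of a maximum clique have $s(v)\leq\omega$, and therefore also $s(v)\geq0$.

Call two distinct atoms of $\fc$ \emph{linked} if some maximum clique contains both. If $A$ and $B$ are linked, $u\in A$ and $v\in B$, then \eqref{eq:basic} gives
$$\omega\geq|A|+|B|\geq s(u)+s(v)\geq\omega.$$
Equality holds throughout. Hence $A\cup B$ is a maximum clique, and $N[u]=D(\fc_u)$ has size $2\omega-|A|=\omega+|B|$. Since $A=F(\fc_u)$, some other maximum clique contains $A$. Any such clique avoids $B$, so it equals $N[u]\setminus B$. Thus $A$ lies in exactly two maximum cliques, and their union is $N[u]$ for each $u\in A$. In particular, the links form a graph of maximum degree at most two on the atoms.

Suppose this graph has a cycle. As $G$ is connected, it is obtained from the cycle by substituting the atoms for the vertices, and the cycle has length at least four. If the length is even, take a vertex from every second atom. If it is odd, all atoms have size $\omega/2$ and $G$ is a thickened odd hole.

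We may now assume that each component is a path $A_1,\ldots,A_k$. If $k\geq2$, write the other maximum cliques through $A_1$ and $A_k$ as disjoint unions $A_0\cup A_1$ and $A_k\cup A_{k+1}$. Then
\begin{equation}\label{eq:path}
N[u]=A_{i-1}\cup A_i\cup A_{i+1}\qquad(u\in A_i,\ 1\leq i\leq k).
\end{equation}
A vertex $v\in A_0$ lies in only one maximum clique. Indeed, some atom lies in every member of $\fc_v$. It must be $A_1$, the only atom in $A_0\cup A_1$, and $v\notin A_1\cup A_2$. The same holds for $A_{k+1}$.

For each path with $k=1$, form a part $A_1$. For each path with $k$ even, form a part $A_0\cup A_{k+1}$; it has size $\omega$, since $|A_0|=|A_2|=\cdots=|A_k|$. The parts are disjoint, and no maximum clique meets two of them. Let $H$ consist of the parts and the edges of G between different parts. Then $b(v)-d_H(v)\geq s(v)$ for all $v\in V(H)$. This follows from \eqref{eq:basic} when $k=1$, and from $d_H(v)\leq|N[v]|-\omega$ when $k$ is even. Theorem \ref{thm:weighted} with $m=\omega$ therefore gives a stable transversal $T$.

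For each path with $k\geq2$, add to $T$ one vertex from each of the following atoms: $A_1,A_3,\ldots,A_k$ if $k$ is odd; $A_2,A_4,\ldots,A_k$ if $k$ is even and $T$ meets $A_0$; and $A_1,A_3,\ldots,A_{k-1}$ otherwise. The resulting set is stable by \eqref{eq:path}. It meets every maximum clique, since each of them contains an atom.
\end{proof}

For Theorem \ref{thm:few} we recompute the atoms each time one is removed. By \eqref{eq:basic}, an atom with many removed neighbours must be large.

\begin{proof}[Proof of Theorem \ref{thm:few}]
The hypothesis says that $\omega\leq(t+1)s$. Put $\fc^1=\fc$. While $\fc^i$ is nonempty, choose an atom $V_i$ of $\fc^i$, let $D_i$ be the union of the members of $\fc^i$ containing $V_i$, and let $\fc^{i+1}$ consist of the other members. We obtain sets $V_1,\ldots,V_r$, of sizes between $s$ and $\omega$, such that every maximum clique contains one of them. Moreover $V_i\cap D_j=\emptyset$ for $i<j$.

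Let $H$ have parts $V_1,\ldots,V_r$, and let its edges be the edges $uv$ of $G$ with $u\in V_i$ and $v\in V_j\setminus D_i$ for some $i<j$. For $v\in V_j$, put $J(v)=\{i<j: v\in D_i\}$. The set $N_H(v)$ and the sets $V_i$ with $i\in J(v)$ are disjoint subsets of $N[v]\setminus D_j$. By \eqref{eq:basic},
\begin{equation}\label{eq:weight}
w(v)=|V_j|-d_H(v)\geq s+\sum_{i\in J(v)}|V_i|\geq(1+|J(v)|)s.
\end{equation}
Apply Theorem \ref{thm:weighted} with $m=\omega$ to obtain $T=\{v_1,\ldots,v_r\}$, where $v_i\in V_i$. Colour $G[T]$ greedily in this order. We show that at most $t$ colours are used.

Suppose that $v_j$ has $a$ neighbours in $H[T]$. Then it has at most $a+|J(v_j)|$ earlier neighbours in $G[T]$. If $a\geq1$, the weight of its component gives $(1+|J(v_j)|+a)s<\omega$, so there are at most $t-1$ of these. If $a=0$, then \eqref{eq:weight} gives the same conclusion unless $|J(v_j)|=t$ and $|V_i|=s$ for all $i\in J(v_j)$. In that case \eqref{eq:basic} gives $N[v_i]=D_i$ for these $i$. So each such $v_i$ has no earlier neighbour and receives colour $1$, and $v_j$ receives colour $2\leq t$.
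\end{proof}

\subsection{Families with bounded overlap}

In this subsection we assume $\omega>\frac12(\Delta+1)$, that is, $s>0$. The aim is to hit all maximum cliques near a given one with a bounded number of vertices.

For $L,M\in\fc$, there is a bijection from $L\setminus M$ to $M\setminus L$ that sends each vertex to a non-neighbour. We call it a \emph{pairing}. It exists by Hall's theorem: if $Y\subseteq L\setminus M$ and fewer than $|Y|$ vertices of $M$ had a non-neighbour in $Y$, replacing them by $Y$ would give a clique larger than $M$.

The key observation is that, once a clique $M$ is fixed, each unit of excess is witnessed by just two other cliques.

\begin{lemma}\label{lem:witness}
Let $M\in\fa\subseteq\fc$ and $\emptyset\neq X\subseteq M$. If every member of $\fa$ contains at least $\frac34|X|$ vertices of $X$, then $e(\fa_u)\geq\frac12e(\fa)$ for some $u\in X$.
\end{lemma}

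\begin{proof}
List $\fa\setminus\{M\}$ as $L_1,\ldots,L_p$, and fix pairings $\mu_i:L_i\setminus M\to M\setminus L_i$. For $y\in D(\fa)\setminus M$, let $i(y)$ be the least $i$ with $y\in L_i$, and put $\varphi(y)=\mu_{i(y)}(y)$. Let $j(y)$ be the least $j$ with $\varphi(y)\notin L_j$. Then $j(y)\leq i(y)$. Call $y$ \emph{spare} if $j(y)<i(y)$.

We claim that $\varphi$ maps the non-spare vertices of $D(\fa)\setminus M$ bijectively onto $M\setminus F(\fa)$. Given $x\in M\setminus F(\fa)$, let $j$ be least with $x\notin L_j$. The only possible non-spare preimage of $x$ is $y=\mu_j^{-1}(x)$. This vertex is not adjacent to $x$, so it lies in none of $L_1,\ldots,L_{j-1}$. Hence $i(y)=j$, $\varphi(y)=x$ and $j(y)=j$, proving the claim. The number of spare vertices is therefore
$$|D(\fa)\setminus M|-|M\setminus F(\fa)|=e(\fa).$$

For $u\in X$, the same count applies to $\fa_u$, with the inherited order and pairings. A spare vertex $y$ of $\fa$ is also spare for $\fa_u$ whenever $u\in L_{i(y)}\cap L_{j(y)}$. This holds for at least half of the vertices $u\in X$, and the lemma follows by averaging.
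\end{proof}

By \eqref{eq:basic}, a family with a common vertex has intersection larger than its excess. This lets us discard many vertices of a clique by choosing only a few.

\begin{lemma}\label{lem:strip}
Let $K\in\fc$, $\fa\subseteq\fc$ and $k\geq1$. There are sets $T,X\subseteq K$, with $|T|\leq k$ and $X\neq\emptyset$, such that the family $\fb$ of members of $\fa$ avoiding $T$ has these properties:
\begin{enumerate}
\item Every member of $\fb$ avoids $X$.
\item $e(\fb_u\cup\{K\})<|X|/k$ for every $u\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\fa^1=\fa$, and do the following for $i=1,\ldots,k$. If no member of $\fa^i$ meets $K$, stop; the lemma holds with $X=K$ and with $T$ the set of vertices chosen so far. Otherwise choose $u_i\in K$ to maximize $e(\fa^i_{u_i}\cup\{K\})$, and subject to that, to maximize $|\fa^i_{u_i}|$. Put
$$X_i=F(\fa^i_{u_i}\cup\{K\}),\qquad \fa^{i+1}=\fa^i\setminus\fa^i_{u_i}.$$
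By Lemma \ref{lem:hajnal}, $\fa^i_{u_i}$ is maximal under inclusion among the families $\fa^i_u$ with $u\in K$. So it is nonempty, and it equals $\fa^i_x$ for each $x\in X_i$. Thus $X_i$ lies in a member of $\fa^i$ and is avoided by all members of $\fa^{i+1}$. It follows that the sets $X_i$ are disjoint.

If all $k$ steps are completed, take $T=\{u_1,\ldots,u_k\}$ and $X=X_1\cup\cdots\cup X_k$. Then $\fb=\fa^{k+1}$, and the first property holds. For each $i$ and each $u\in K$, equation \eqref{eq:basic}, the choice of $u_i$ and Lemma \ref{lem:hajnal} give
$$|X_i|>e(\fa^i_{u_i}\cup\{K\})\geq e(\fa^i_u\cup\{K\})\geq e(\fb_u\cup\{K\}).$$
Summing over $i$ gives the second property.
\end{proof}

\begin{lemma}\label{lem:three}
Let $M\in\fc$ and $\emptyset\neq Y\subseteq M$. The maximum cliques containing at least $\frac34|Y|$ vertices of $Y$ can be hit with at most three vertices.
\end{lemma}

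\begin{proof}
Apply Lemma \ref{lem:strip} to this family with $K=M$ and $k=2$, obtaining $T$, $X$ and $\fb$. If $\fb$ is empty or has a common vertex, we are done. Otherwise $|D(\fb)|\geq2\omega$ by Lemma \ref{lem:hajnal}. Since $X\subseteq M\setminus D(\fb)$, we get $e(\fb\cup\{M\})\geq|X|$. Lemma \ref{lem:witness} now gives $u\in Y$ with $e(\fb_u\cup\{M\})\geq|X|/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ten}
Let $K\in\fc$. The maximum cliques containing more than $\omega/3$ vertices of $K$ can be hit with at most ten vertices.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:strip} to this family with $k=4$, obtaining $T$, $X$ and $\fb$. We claim that for each $M\in\fb$, the members of $\fb$ meeting $K\cap M$ can be hit with three vertices.

Fix a pairing between $K\setminus M$ and $M\setminus K$. We have $X\subseteq K\setminus M$; let $Y\subseteq M$ be its image. Suppose $L\in\fb$ contains some $u\in K\cap M$. Since $L$ contains at most one vertex from each pair, the number of pairs it avoids is
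$$\omega-|K\cap M|-|L\cap(K\triangle M)|=|K\cup M\cup L|+|K\cap M\cap L|-2\omega.$$
This equals $e(\{K,M,L\})$, which is at most $e(\fb_u\cup\{K\})<|X|/4$. As $L$ avoids $X$, it contains more than $\frac34|Y|$ vertices of $Y$. The claim follows from Lemma \ref{lem:three}.

Choose a maximal collection of members of $\fb$ whose intersections with $K$ are pairwise disjoint. There are at most two, and each member of $\fb$ meets one of these intersections. So $4+3+3$ vertices suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $K_1,\ldots,K_p$ be a maximal collection of maximum cliques, any two sharing at most $\omega/3$ vertices. Any three have a union of size at least $2\omega>\Delta+1$, so no vertex lies in three of them. Hence $p\leq2n/\omega$.

For each $i$, use Lemma \ref{lem:ten} to split the maximum cliques containing more than $\omega/3$ vertices of $K_i$ into at most ten nonempty families, each with a common vertex. By maximality, these families together cover $\fc$. If $v$ lies in the union of a family arising from $K_i$, then $|N[v]\cap K_i|>\omega/3$. Since
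$$\sum_i|N[v]\cap K_i|\leq2|N[v]|<4\omega,$$
this happens for at most eleven values of $i$. So $v$ lies in the unions of at most $110$ families.

Finally, as long as two families $\fa,\fb$ have $F(\fa)\cap F(\fb)\neq\emptyset$, replace them by $\fa\cup\fb$. This preserves the properties already established.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Take the families of Theorem \ref{thm:cover}, and write $F_i=F(\fa_i)$ and $D_i=D(\fa_i)$. Then $|D_i|<2\omega$, and $\eps\omega\leq s\leq|F_i|\leq\omega$ by \eqref{eq:basic}. It is enough to meet every $F_i$. Call $i$ \emph{large} if $|F_i|>\omega/6$, and \emph{small} otherwise.

For each large $i$, take a subset of $F_i\times\{1,\ldots,24\}$ of size $4\omega$ as a part. Join $(u,c)$ and $(v,c)$ when they lie in different parts and $uv\in E(G)$. All degrees are less than $2\omega$, so Theorem \ref{thm:weighted} with $m=4\omega$ gives a stable transversal. Hence $24$ stable sets of $G$ together meet all $F_i$ with $i$ large.

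Call distinct small indices $i,j$ \emph{close} if $|D_i\cap D_j|\geq\frac56\omega$. Since $\sum_j|D_i\cap D_j|\leq110|D_i|<220\omega$, each index is close to at most $263$ others. Suppose that $i,j$ are distinct and small, and that there is a vertex $u\in F_i\cap D_j$. Choose $L\in\fa_j$ containing $u$. By \eqref{eq:basic},
$$|L\setminus D_i|\leq|N[u]\setminus D_i|\leq|F_i|\leq\omega/6,$$
so $i$ and $j$ are close.

Let $H$ have as its parts the sets $F_i$ with $i$ small, and keep the edges of $G$ between $F_i$ and $F_j$ when $i,j$ are distinct and not close. We have just shown that $N_H(v)$ avoids $D_j$ for $v\in F_j$. Thus $d_H(v)\leq|F_j|$ by \eqref{eq:basic}. Take the transversal $T$ given by Theorem \ref{thm:loglog} with $\rho=1/\eps$, and colour $G[T]$ greedily in nonincreasing order of part size. Each vertex has at most $263+8+\log\log(1/\eps)$ earlier neighbours. In total we use at most $296+\log\log(1/\eps)$ stable sets.
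\end{proof}

\section{Transversals of lopsided sets}\label{sec:trans}

The first proof adapts the alternating argument of Haxell, Szab\'o and Tardos \cite{hst}. As in \cite{king}, the degree of each vertex of the current transversal is charged to its own part.

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Call a set $T$ \emph{good} if every component of $H[T]$ with at least two vertices has weight less than $m$. Weights are nonnegative, so subsets of good sets are good. Let the parts be $V_1,\ldots,V_r$. Suppose the theorem fails, and let $q$ be least such that $V_1,\ldots,V_q$ have no good transversal. Degrees and weights always refer to $H$.

Let $R$ be a good transversal of $V_1,\ldots,V_{q-1}$. For $x\notin R$, let $Y_R(x)$ be the union of the components of $H[R]$ containing a neighbour of $x$. Call $x$ \emph{blocked} if $R\cup\{x\}$ is not good. In that case $Y_R(x)\neq\emptyset$ and
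\begin{equation}\label{eq:blocked}
w(Y_R(x))\geq m-w(x)\geq d(x).
\end{equation}
Given vertices $x_1,\ldots,x_p$ outside $R$, write $Y_j=Y_R(x_j)$ and $Z_j=\bigcup_{i\leq j}(\{x_i\}\cup Y_i)$. This sequence, which may be empty, is a \emph{chain} for $R$ if:
\begin{enumerate}
\item Each $x_j$ lies in $V_q$ or in a part meeting $Y_1\cup\cdots\cup Y_{j-1}$.
\item No $x_j$ has a neighbour in $Z_{j-1}$.
\item The vertices $x_1,\ldots,x_{p-1}$ are blocked.
\end{enumerate}
The sets $Y_j$ of a chain are disjoint by the second condition, so $p\leq q$. A chain is \emph{complete} if $p\geq1$ and $x_p$ is not blocked.

An incomplete chain can be extended. Indeed, \eqref{eq:blocked} gives
$$\sum_{z\in Z_p}d(z)\leq\sum_{j=1}^p\sum_{y\in Y_j}(w(y)+d(y)),$$
and the right side is the total size of the parts meeting $Y_1\cup\cdots\cup Y_p$. So some vertex $x$ in these parts or in $V_q$ has no neighbour in $Z_p$. Each vertex of $R$ in these parts lies in some $Y_j$ and does have a neighbour in $Z_p$. Hence $x\notin R$, and we may take $x_{p+1}=x$. It follows that every chain extends to a complete one.

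Choose $R$ and a complete chain with $(|Y_1|,\ldots,|Y_p|)$ lexicographically least. Since $R\cup\{x_p\}$ is good, $x_p\notin V_q$. So $x_p$ shares its part with some $y\in Y_j$, where $j<p$. The set $R'=(R\cup\{x_p\})\setminus\{y\}$ is a good transversal of $V_1,\ldots,V_{q-1}$. As $x_p$ has no neighbour in $Z_{p-1}$, it differs from $x_1,\ldots,x_j$, and we have $Y_{R'}(x_i)=Y_i$ for $i<j$ and $Y_{R'}(x_j)\subseteq Y_j\setminus\{y\}$. Thus $x_1,\ldots,x_j$ is a chain for $R'$, and completing it contradicts our choice.
\end{proof}

The second proof uses the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{as}: if finitely many events $S$ have a dependency graph $\sim$ and numbers $x(S)\in[0,1)$ with $\Pr(S)\leq x(S)\prod_{S'\sim S}(1-x(S'))$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem \ref{thm:loglog}]
A \emph{$k$-star} consists of a centre $v$ and a set of $k$ neighbours of $v$, its leaves, lying in distinct parts of size at least $b(v)$. List the ratios $b(u)/b(v)$ of its leaves $u$ as $1\leq\lambda_1\leq\cdots\leq\lambda_k$. The star is \emph{bad} if $k\geq8$ and $\lambda_k\leq2\lambda_1\cdots\lambda_{k-1}$.

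Choose a transversal uniformly at random. It contains a given $k$-star $S$ with probability
$$p(S)=\frac1{b(v)^{k+1}\lambda_1\cdots\lambda_k}.$$
At most $b(v)^k/k!$ of the $k$-stars have centre $v$, so their probabilities sum to at most $1/(b(v)k!)$.

Now let $S$ be a bad $k$-star with centre $v$ and a leaf $u$ of ratio $\lambda$. The product of the other ratios is at least $\lambda_1\cdots\lambda_{k-1}\geq\lambda/2$, so
$$p(S)\leq\frac2{b(v)^{k+1}\lambda^2}=\frac2{b(v)^{k-1}b(u)^2}.$$
Given $u$, there are at most $b(u)$ choices for $v$, and then at most $b(v)^{k-1}/(k-1)!$ choices for the other leaves. So the probabilities of the bad $k$-stars with leaf $u$ sum to at most $2/(b(u)(k-1)!)$.

Consequently, the probabilities of the bad $k$-stars meeting any one part sum to at most $(2k+1)/k!$. Put $x(S)=2^{k+1}p(S)$ for each bad $k$-star $S$. The sum of $x(S)$ over all bad stars meeting a given part is at most
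$$\sum_{k\geq8}\frac{2^{k+1}(2k+1)}{k!}<\frac12,$$
since the first term is less than $\frac14$ and each later term is less than half its predecessor. The product of $1-x(S)$ over these stars is therefore at least $\frac12$. Join two bad stars in the dependency graph if they meet a common part. A $k$-star meets $k+1$ parts, so the Local Lemma applies and gives a transversal $T$ containing no bad star.

Suppose $T$ contains a $k$-star with $k\geq8$, and put $q_j=2\lambda_1\cdots\lambda_j$. For $8\leq j\leq k$, the star formed by its first $j$ leaves is not bad. So $\lambda_j>q_{j-1}$ and $q_j>q_{j-1}^2$. Since $q_7\geq2$, we get $\rho\geq\lambda_k>q_{k-1}\geq2^{2^{k-8}}$. Thus $k<8+\log\log\rho$.
\end{proof}

\section{Graphs that need many stable sets}\label{sec:lower}

We begin with the complements of graphs studied by Alon \cite{alon}, who showed that their maximum cliques cannot be hit with few vertices.

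\begin{lemma}\label{lem:alon}
For every $t\geq1$ and $\eta>0$ there is a graph $R$ with $|V(R)|\leq(2+\eta)\omega(R)$ and $\sigma(R)>t$.
\end{lemma}

\begin{proof}
Let $a=2^{2t}$ and let $m\geq6a$ be even. Let $R$ have vertex set $\{0,1\}^m$, with distinct vectors adjacent when their Hamming distance is at most $m-2a$. Kleitman's theorem \cite{kleitman} says that for $2r<m$, a subset of $\{0,1\}^m$ of diameter at most $2r$ is no larger than a ball of radius $r$. So the balls of radius $m/2-a$ are maximum cliques, and $\omega(R)/2^m\to\frac12$ as $m\to\infty$.

The pairwise distances of three vectors sum to at most $2m$, so stable sets have size at most two. Given at most $2t$ vectors, split the coordinates into at most $a$ classes such that each vector is constant on each class. Choose $x$ with zeros and ones as evenly divided as possible in each class. Each given vector has distance at least $(m-a)/2$ from $x$, and so lies outside the ball of radius $m/2-a$ about $x$. Hence $\sigma(R)>t$.
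\end{proof}

We combine this with an iterated form of an example of Haxell, given at the end of \cite{king}, in which each vertex of a large part dominates a small part.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $t=\lfloor\log\log(1/\eps)\rfloor-3$. We may assume $t\geq1$, since otherwise a complete graph will do. It suffices to find a suitable graph with $\sigma(G)>t$.

Define $n_0=2$ and $n_j=(n_{j-1}+2)(1+2^jn_{j-1})$. Then $n_j\leq2^{j+2}n_{j-1}^2$, so $2^{j+4}n_j\leq(2^{j+3}n_{j-1})^2$. By induction,
\begin{equation}\label{eq:nt}
2^{t+4}n_t\leq2^{5\cdot2^t}\leq1/\eps.
\end{equation}
Take $R$ from Lemma \ref{lem:alon} with $\eta=1/(2n_t)$, and put $U=2^t\omega(R)$.

We build graphs $Q_0,\ldots,Q_t$, each partitioned into cliques called \emph{blocks}. The graph $Q_0$ is one block of size $2U$. For $Q_j$, take a new block of size $(n_{j-1}+2)U$, split it into groups of size $U/2^j$, and join each group completely to its own copy of $Q_{j-1}$. By induction, $Q_j$ has $n_jU$ vertices, and every set meeting all its blocks contains a clique of size $j+1$.

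A vertex in a block $B$ of $Q_t$ has $|B|-2U$ neighbours at lower levels of the construction. It is adjacent to one group at each higher level, and these groups contain fewer than $U$ vertices in total. So it has at most $|B|-U$ neighbours outside $B$.

Put $\omega=n_tU$. For each block $B$, the number $\omega-|B|$ is a positive multiple of $\omega(R)$. Form $R_B$ by substituting a clique of size $(\omega-|B|)/\omega(R)$ for each vertex of $R$. Then $\omega(R_B)=\omega-|B|$. Also $\sigma(R_B)>t$, because stable sets of $R_B$ project to stable sets of $R$, and maximum cliques of $R$ lift to maximum cliques of $R_B$. Obtain $G$ from $Q_t$ by adding the graphs $R_B$ and joining each $R_B$ completely to $B$.

Every clique of $G$ lies in $Q_t$ or in some $B\cup V(R_B)$, so $\omega(G)=\omega$. For $v\in B\cup V(R_B)$,
$$|N[v]|\leq2|B|-U+(2+\eta)(\omega-|B|)\leq2\omega-\frac U2=2\omega\Bigl(1-\frac1{4n_t}\Bigr).$$
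By \eqref{eq:nt}, it follows that $\omega/(\Delta(G)+1)\geq\frac12+\frac1{8n_t}\geq\frac12+\eps$.

Suppose a union of $t$ stable sets meets every maximum clique of $G$. It must meet each block $B$, since otherwise it would meet every maximum clique of $R_B$. It therefore contains a clique of size $t+1$, which is impossible.
\end{proof}

Let $c_t$ be the infimum of the constants $c$ for which $\omega\geq c(\Delta+1)$ implies $\sigma\leq t$. King's theorem and its tightness give $c_1=\frac23$, and Theorem \ref{thm:main} gives
$$c_t=\tfrac12+2^{-\Theta(2^t)}.$$
We have not determined $c_t$ exactly for any $t\geq2$. In particular, we do not claim that the bound $c_2\leq\frac35$ from Theorem \ref{thm:few} is tight.

\begin{thebibliography}{99}

\bibitem{alon} N.~Alon. Hitting all maximum independent sets. arXiv:2103.05998, 2021.

\bibitem{as} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

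\bibitem{cek} D.~Christofides, K.~Edwards, and A.~D. King. A note on hitting maximum and maximal cliques with a stable set. \emph{J. Graph Theory}, 73:354--360, 2013.

\bibitem{hajnal} A.~Hajnal. A theorem on $k$-saturated graphs. \emph{Canad. J. Math.}, 17:720--724, 1965.

\bibitem{haxell} P.~E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.}, 11:245--248, 1995.

\bibitem{hst} P.~Haxell, T.~Szab\'o, and G.~Tardos. Bounded size components---partitions and transversals. \emph{J. Combin. Theory Ser. B}, 88:281--297, 2003.

\bibitem{kk} H.~A. Kierstead and A.~V. Kostochka. Ore-type versions of Brooks' theorem. \emph{J. Combin. Theory Ser. B}, 99:298--305, 2009.

\bibitem{king} A.~D. King. Hitting all maximum cliques with a stable set using lopsided independent transversals. \emph{J. Graph Theory}, 67:300--305, 2011.

\bibitem{kingreed} A.~D. King and B.~A. Reed. A short proof that $\chi$ can be bounded $\epsilon$ away from $\Delta+1$ toward $\omega$. \emph{J. Graph Theory}, 81:30--34, 2016.

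\bibitem{kleitman} D.~J. Kleitman. On a combinatorial conjecture of Erd\H{o}s. \emph{J. Combin. Theory}, 1:209--214, 1966.

\bibitem{kostochka} A.~V. Kostochka. Degree, density, and chromatic number (in Russian). \emph{Metody Diskret. Analiz.}, 35:45--70, 1980.

\bibitem{rabern} L.~Rabern. On hitting all maximum cliques with an independent set. \emph{J. Graph Theory}, 66:32--37, 2011.

\bibitem{reed} B.~Reed. $\omega$, $\Delta$, and $\chi$. \emph{J. Graph Theory}, 27:177--212, 1998.

\end{thebibliography}
\end{document}
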